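\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\bin}{\mathbf{Bin}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Enc}{Enc}

\title{Tight Space Bounds for Densest Subgraph in Dynamic Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to poly-logarithmic factors, the space needed to estimate the maximum density of an $n$-node graph within a factor $1+\epsilon$ in one pass over a stream of edge insertions and deletions. The answer is $\min\{\epsilon^{-4/3}n,\,n^2\}$. Our algorithm uses $O(\epsilon^{-4/3}n\polylog n)$ space, $\polylog(n)$ worst-case time per update, and $\poly(n)$ post-processing time. The best previous space bound was $O(\epsilon^{-2}n\polylog n)$, due to McGregor et al.\ (MFCS 2015) and Esfandiari et al.\ (SPAA 2016). The matching lower bound holds even without deletions. We also show that the factor $\epsilon^{-2}$ is necessary if the algorithm must output the nodes of a dense subgraph, or if the graph may have parallel edges.
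\end{abstract}

\section{Introduction}

A dynamic graph stream describes a graph $G=(V,E)$ on a known set of $n$ nodes by a sequence of edge insertions and deletions. An algorithm reads the sequence once, keeps a small summary, and then answers a question about the final graph. Graphs are simple unless we say otherwise, and $m=|E|$.

The question studied here is how dense a subgraph of $G$ can be. Write $E(U)$ for the set of edges with both endpoints in $U$. The \emph{density} of a nonempty set $U$ is $|E(U)|/|U|$, and the \emph{maximum density} is
\[
d^*=\max_{\emptyset\neq U\subseteq V}|E(U)|/|U| \ .
\]
A \emph{$(1+\epsilon)$ approximation} is a number within $\epsilon d^*$ of $d^*$. With the whole graph in memory, $d^*$ can be computed in polynomial time \cite{Goldberg84,Charikar00}. In a stream, it can be approximated from a uniform sample of about $\epsilon^{-2}n\log n$ edges \cite{MTVV15,EHW16}. We ask whether another summary can achieve the same accuracy in less space.

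\subsection{Our Results and Previous Work}

We give a one-pass algorithm that finds a $(1+\epsilon)$ approximation with high probability,\footnote{That is, with probability at least $1-1/n$. We assume throughout that $n$ exceeds a suitable constant and that $0<\epsilon\le 1/4$. Space is measured in bits.} and we prove that its space is optimal.
\begin{itemize}
\item {\em Algorithm (Theorem~\ref{thm:main}):} The space is $O(\epsilon^{-4/3}n\polylog n)$. The worst-case update time is $\polylog(n)$, independent of $\epsilon$, and the post-processing time is $\poly(n)$.
\item {\em Matching lower bound (Theorem~\ref{thm:lower}(a)):} Every one-pass algorithm needs $\min\{\epsilon^{-4/3}n,n^2\}$ space, up to poly-logarithmic factors. In particular, the whole graph essentially has to be stored once $\epsilon\le n^{-3/4}$.
\item {\em Two harder variants (Theorem~\ref{thm:lower}(b,c)):} The lower bound rises to $\min\{\epsilon^{-2}n,n^2\}$, again up to poly-logarithmic factors, if parallel edges are allowed or if the output must be a set of density at least $(1-\epsilon)d^*$.
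\end{itemize}

The closest earlier results are those of McGregor, Tench, Vorotnikova, and Vu \cite{MTVV15} and of Esfandiari, Hajiaghayi, and Woodruff \cite{EHW16}. They improved the $(2+\epsilon)$ approximation of Bhattacharya et al.~\cite{BHNT15} to $1+\epsilon$, using $O(\epsilon^{-2}n\polylog n)$ space. Their algorithms also produce a dense set of nodes, and our last result shows that they are nearly optimal for that task. To our knowledge, the exponent of $\epsilon$ has not been improved since, even for insertion-only streams; see, e.g., the discussion in \cite{MP26}. Bahmani, Kumar, and Vassilvitskii \cite{BKV12} proved an $\Omega(n)$ lower bound. Recently, Liu, Nguyen, Singer, and Woodruff \cite{LNSW26} proved an $\Omega(n\log n)$ lower bound for sparse graphs, and showed that $O(\epsilon^{-2}n)$ bits suffice for insertion-only streams with $\Omega(n^2)$ edges. Our results concern the dependence on $\epsilon$ and do not improve these logarithmic factors.

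The factor $\epsilon^{-2}$ has also been beaten for the global minimum cut, where the right bound is $\epsilon^{-1}n$ up to logarithmic factors \cite{DGL25,LNShW26}. Those algorithms list the polynomially many near-minimum cuts and evaluate each of them with a sketch. A graph can have exponentially many nearly densest subgraphs, and our lower bound shows that $\epsilon^{-1}n$ is not achievable here.

\subsection{Our Approach and Paper Outline}

Section~\ref{sec:sample} combines two samples. From about $sn$ random \emph{edges} we learn a rule that splits every edge of $G$, sampled or not, between its endpoints. Under this rule no node receives more than $(1+\delta)d^*$, where $\delta\approx s^{-1/2}$. Finding $d^*$ is then a flow problem in which each node has at most $\delta d^*$ units to send away. We solve this problem on a random set of \emph{nodes}, for which we store all incident edges, again about $sn$ in total. Because the supplies are small, the relative error is only about $\sqrt{\delta/s}\approx s^{-3/4}$. The main difficulty is that the flow may follow long paths and pass through nodes in amounts far larger than $\delta d^*$, so the sampling errors cannot be bounded one node at a time. Section~\ref{sec:stream} shows how to collect both samples in one pass.

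Section~\ref{sec:lower} proves the lower bounds. Roughly, a node of degree $d$ can store $d$ bits, any one of which can be made to decide, by a margin of $\sqrt d$, whether the node belongs to the densest subgraph. This margin lets us attach $\sqrt d$ further edges to the node without changing the decision. A second layer of nodes uses these edges to read the decisions, with margin $d^{1/4}$. An estimate with relative error below $d^{-3/4}$ then solves a hard communication problem.

\paragraph{Remark.} Several ingredients come from earlier work. The splitting rule is derived from two-choice allocation on a graph \cite{KP06,BPSS26}, and its analysis is a multiplicative-weights argument, as used for densest subgraph in \cite{BGM14}. Node sampling is a standard tool for dense optimization problems \cite{AFKK03}. The use of expander decompositions to control sampling errors follows work on sparsifiers and cut sketches \cite{ST11,ACKQWZ16}. The lower bound uses the majority encoding of \cite{JKS08} and a variant of the Boolean hidden hypermatching problem \cite{GKKRW08,VY11}. Fixing one side of a bipartite graph and observing the best response of the other side is an idea from \cite{ACKQWZ16,LNSW26}.

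\section{Node Sampling Corrects an Approximate Orientation}\label{sec:sample}

For a function $y$ and a set $S$, let $y(S)=\sum_{u\in S}y(u)$, and let $y^+=\max\{y,0\}$. Fix an integer $\Lambda=\Theta(\log n)$ with a sufficiently large constant. To \emph{sample at rate $q$} is to keep each element independently with probability $q$. We then write $\xi_v=\mathbf 1[v\text{ is kept}]-q$. By Bernstein's inequality, for fixed numbers $y_v$ with $|y_v|\le M$ and for $0<\theta\le1$,
\begin{equation}\label{eq:bern}
\Big|\sum_v\xi_vy_v\Big|\le\theta q\sum_v|y_v|+\frac{M\Lambda}{\theta}
\qquad\text{with probability at least }1-n^{-10}.
\end{equation}
Each lemma in this section fails with probability $O(n^{-2})$, so they can be combined by a union bound. We assume $m\geq 1$, and we often use $d^*\ge m/n$.

\subsection{Learning an Orientation from Random Edges}

An \emph{orientation} assigns to each pair of distinct nodes two shares $f(u,v),f(v,u)\in[0,1]$ with sum $1$. The \emph{load} of $u$ is $\ell(u)=\sum_{v:uv\in E}f(u,v)$.

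Suppose we are given $N$ independent uniformly random edges of $G$. Give each node a counter, initially zero. In step $i$, let $\prec_i$ order the nodes by their current counters, with ties broken by name, and increment the counter of the $\prec_i$-smaller endpoint of the $i$th edge. Define
\begin{equation}\label{eq:f}
f(u,v)=|\{i\in[N]:u\prec_i v\}|/N \ .
\end{equation}

\begin{lemma}\label{lem:orient}
Let $0<\delta\le1$ and $N\ge189\,\delta^{-2}n\ln n$. With high probability, $\ell(u)\le(1+\delta)d^*$ for every $u$.
\end{lemma}
\begin{proof}
Let $\alpha=\delta/3$, let $z_i(u)$ be the counter of $u$ after step $i$, and put $w_i(u)=(1+\alpha)^{z_i(u)}$. Every nonnegative $w$ satisfies
\[
\sum_{uv\in E}\min\{w(u),w(v)\}=\int_0^\infty|E(\{u:w(u)>x\})|\,dx\le d^*w(V)\ .
\]
Hence each step multiplies $w_i(V)$ by at most $1+\alpha d^*/m$ in conditional expectation. By Markov's inequality, with probability at least $1-n^{-10}$, all $u$ satisfy
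\[
\ln w_N(u)\le\alpha Nd^*/m+11\ln n\ .
\]
Let $\pi_i(u)$ be the probability, given the past, that step $i$ increments the counter of $u$. Then $\sum_i\pi_i(u)=N\ell(u)/m$. The process $w_i(u)^{-1}\exp\big(\frac{\alpha}{1+\alpha}\sum_{j\le i}\pi_j(u)\big)$ is a supermartingale starting at $1$. So with probability at least $1-n^{-10}$,
\[
\frac{\alpha}{1+\alpha}\cdot\frac{N\ell(u)}{m}\le\ln w_N(u)+10\ln n\ .
\]
Together these bounds give $\ell(u)\le(1+\alpha)\big(d^*+\frac{21m\ln n}{\alpha N}\big)\le(1+\alpha)^2d^*\le(1+\delta)d^*$.
\end{proof}

\subsection{Sampling One Side of a Flow Network}

The next lemma is the core of the analysis. Think of $g_v$ as the flow entering and leaving a node $v$. The lemma bounds the imbalance that sampling creates in a set $X$ by a small fraction of the flow across the boundary of $X$. Flow that stays inside $X$ is not charged.

\begin{lemma}\label{lem:cancel}
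Let $|A|\le2n$, $|B|\le n$, and $0<\eta\le1$. For each $v\in B$, let $g_v\in[-1,1]^A$ satisfy $g_v(A)=0$, and define
\[
a_v=|g_v|\ ,\qquad \cut_v(X)=\min\{a_v(X),\,a_v(A\setminus X)\}\ .
\]
Sample $B'\subseteq B$ at any rate $q$. With high probability, for all $X\subseteq A$,
\[
\Big|\sum_{v\in B}\xi_v\,g_v(X)\Big|\le\eta\sum_{v\in B'}\cut_v(X)+O(\eta^{-1}\log^4n)\,|X|\ .
\]
\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(2n^2)\rceil$, $\phi=1/(8\log_2(3n))$, $\theta=\eta\phi/(12J)$, and $\tau=\Lambda/\theta$.

\emph{Splitting the vectors.} We decompose the vectors $g_v$ in $J$ rounds, without looking at the sample. A round starts with vectors $h_v$ such that $h_v(A)=0$ and $|h_v|\le a_v$ entrywise. Initially $h_v=g_v$. Form the bipartite graph on $A\cup B$ with edge weights $|h_v(u)|$, and let $\omega$ be its total weight. Let $\deg(u)$ be the weighted degree of $u$ in this graph, and let $\vol(S)=\sum_{u\in S}\deg(u)$.

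Start with the single part $A\cup B$. While some part $P$ has a subset $S$ such that the weight between $S$ and $P\setminus S$ is less than $\phi\min\{\vol(S),\vol(P\setminus S)\}$, split $P$ accordingly. Charge $\phi\deg(u)$ to each node $u$ on the side of smaller volume. A node of positive degree is charged at most $\log_2(2\omega/\deg(u))$ times. By the entropy bound, the total weight between the final parts is at most
\[
\phi\sum_u\deg(u)\log_2\frac{2\omega}{\deg(u)}\le2\phi\,\omega\log_2(3n)=\omega/4\ .
\]
For $v\in B$ in part $P$, restrict $h_v$ to $P\cap A$, and scale down either the positive or the negative entries to make the sum zero. Call the result $h'_v$. Then $\|h_v-h'_v\|_1\le2|h_v|(A\setminus P)$. The next round starts with the vectors $h_v-h'_v$, whose total weight is at most $\omega/2$. After $J$ rounds the remaining weight is at most $1$, so it contributes at most $|X|$ to the sum we are bounding.

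\emph{The error in one part.} Fix a round and a part $P$. Let $Z(X)=\sum_{v\in P\cap B}\xi_vh'_v(X)$. This is an additive function of $X\cap P$, and $Z(P\cap A)=0$. Call $u\in P\cap A$ \emph{light} if $\theta q\deg(u)\le\tau$ and \emph{heavy} otherwise. Let $L$ and $H$ be the sets of light and heavy nodes. Since $|h'_v(L)|=|h'_v(H)|\le|H|$, inequality \eqref{eq:bern} gives
\begin{equation}\label{eq:part}
|Z(\{u\})|\le\theta q\deg(u)+\tau\quad\text{for all }u\in P\cap A\ ,\qquad |Z(L)|\le\theta q\vol(L)+\tau|H|\ .
\end{equation}
There are $O(n\log n)$ such events over all rounds and parts, and we assume they all hold. Now take any $X\subseteq A$. Summing the first bound over $X\cap P$ gives
\begin{equation}\label{eq:side1}
|Z(X)|\le\theta q\vol(X\cap P)+\tau|X\cap P|\ .
\end{equation}
We also have $Z(X)=Z(X\cap L)-Z(H\setminus X)-Z(L)$. By \eqref{eq:part} and the definition of light and heavy,
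\begin{align*}
|Z(X\cap L)|&\le2\tau|X\cap L|\ ,\\
|Z(H\setminus X)|&\le2\theta q\vol(H\setminus X)\ ,\\
|Z(L)|&\le\theta q\vol(L\setminus X)+\theta q\vol(H\setminus X)+\tau|X\cap P|\ .
\end{align*}
Therefore
\begin{equation}\label{eq:side2}
|Z(X)|\le3\theta q\vol((P\cap A)\setminus X)+3\tau|X\cap P|\ .
\end{equation}

\emph{Summing the errors.} Let $S=X\cup\{v\in B:|h_v|(X)>|h_v|(A\setminus X)\}$. The weight of the edges leaving $S$ is at most $\sum_{v\in B}\cut_v(X)$. By \eqref{eq:side1} and \eqref{eq:side2},
\[
|Z(X)|\le3\theta q\min\{\vol(P\cap S),\vol(P\setminus S)\}+3\tau|X\cap P|\ .
\]
Since $P$ was not split further, the minimum is at most $1/\phi$ times the weight between $P\cap S$ and $P\setminus S$. Summing over all parts and rounds gives
\begin{equation}\label{eq:population}
\Big|\sum_{v\in B}\xi_vg_v(X)\Big|\le\frac{\eta q}{4}\sum_{v\in B}\cut_v(X)+(3J\tau+1)|X|\ ,
\end{equation}
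where $J\tau=O(\eta^{-1}\log^4n)$.

\emph{Passing from $B$ to $B'$.} Let $C_v=\diag(a_v)-a_va_v^{\top}/a_v(A)$, with $C_v=0$ if $a_v=0$. Then $0\preceq C_v\preceq I$. Moreover, $\mathbf 1_X^\top C_v\mathbf 1_X=a_v(X)a_v(A\setminus X)/a_v(A)$ lies between $\cut_v(X)/2$ and $\cut_v(X)$.

We use the matrix Chernoff bound \cite{Tropp12}: if independent positive semidefinite $D\times D$ matrices have norm at most $1/\Lambda$ and their expectations sum to $I$, then their sum is $\succeq I/2$ except with probability $De^{-\Lambda/8}$. Put $\Gamma=q\sum_{v\in B}C_v+\Lambda I$. Apply the bound to the matrices $\mathbf 1[v\in B']\,\Gamma^{-1/2}C_v\Gamma^{-1/2}$ together with $\Lambda$ copies of $\Gamma^{-1}$. With high probability $\sum_{v\in B'}C_v+\Lambda I\succeq\Gamma/2$, and so for all $X$,
\[
q\sum_{v\in B}\cut_v(X)\le4\sum_{v\in B'}\cut_v(X)+2\Lambda|X|\ .
\]
Substituting this into \eqref{eq:population} completes the proof.
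\end{proof}

A \emph{network} has directed capacities $c(u,v)\in[0,1]$ and a real \emph{supply} $b(u)$ at each node. It is \emph{feasible} if every node set $W$ satisfies $b(W)\le c(W,\overline W)$, where the right side is the total capacity leaving $W$. Lowering supplies preserves feasibility. Attach a source by arcs of capacity $b^+(u)$ and a sink by arcs of capacity $(-b)^+(u)$. The max-flow min-cut theorem then shows that a feasible network has a flow $g$, with $g(u,v)=-g(v,u)\le c(u,v)$, whose net outflows $\beta(u)=\sum_vg(u,v)$ satisfy
\begin{equation}\label{eq:flow}
\beta\ge b\qquad\text{and}\qquad\beta^+=b^+\ .
\end{equation}

Given $0<\eta\le1$, set $\kappa=C\eta^{-1}\log^4n$ for a sufficiently large constant $C$. In particular, $\kappa\ge4\Lambda/\eta$.

\begin{lemma}\label{lem:side}
Consider a feasible bipartite network with sides $A$ and $B$, each of size at most $n$. Sample $B'\subseteq B$ at rate $q$. With high probability, the network induced on $A\cup B'$ is feasible for the supplies
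\[
b'(u)=q\big(b(u)-\eta b^+(u)\big)-\kappa\quad(u\in A)\ ,\qquad b'(v)=b(v)-\eta b^+(v)\quad(v\in B')\ .
\]
\end{lemma}
\begin{proof}
Take a flow satisfying \eqref{eq:flow}, and put $g_v(u)=g(u,v)$ for $u\in A$ and $v\in B$. Then $g_v(A)=-\beta(v)$ and $|\beta(v)|\le n$. Extend each $g_v$ by $n$ dummy coordinates equal to $\beta(v)/n$. Apply Lemma~\ref{lem:cancel}, with $\eta/2$ in place of $\eta$, to the extended vectors.

Let $W=X\cup Y$ with $X\subseteq A$ and $Y\subseteq B'$. Let $F_{\rm out}$ and $F_{\rm in}$ be the amounts of flow leaving and entering $W$ within $A\cup B'$. Define $\gamma=q\beta$ on $A$ and $\gamma=\beta$ on $B'$. Nodes of $B'$ keep all their neighbors, so
\[
F_{\rm out}-F_{\rm in}=\sum_{v\in B'}g_v(X)+\beta(Y)=\gamma(W)+\sum_{v\in B}\xi_vg_v(X)\ .
\]
For $v\in B'\setminus Y$ we have $\cut_v(X)\le a_v(X)$, and for $v\in Y$ we have $\cut_v(X)\le a_v(A\setminus X)+|\beta(v)|$. Thus
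\[
\sum_{v\in B'}\cut_v(X)\le F_{\rm out}+F_{\rm in}+|\gamma|(W)=F_{\rm out}+F_{\rm in}+2\gamma^+(W)-\gamma(W)\ .
\]
Lemma~\ref{lem:cancel} now gives
\[
(1+\eta/2)\gamma(W)\le(1+\eta/2)F_{\rm out}+\eta\gamma^+(W)+\kappa|X|\ .
\]
By \eqref{eq:flow}, it follows that $b'(W)\le\gamma(W)-\eta\gamma^+(W)-\kappa|X|\le F_{\rm out}$. Finally, $F_{\rm out}$ is at most the capacity leaving $W$ in the induced network.
\end{proof}

\subsection{The Estimator}

Fix an orientation $f$ with loads $\ell$. Let $V_1$ and $V_2$ be two copies of $V$. For each edge $uv$ of $G$, taken in both directions, set
\[
c(u_1,v_2)=c(u_2,v_1)=f(u,v)\ .
\]
All other capacities are zero, and both copies of $u$ have load $\ell(u)$. Sample $R\subseteq V_1\cup V_2$ at rate $q$, and define
\begin{equation}\label{eq:est}
\hat d=\max_{\emptyset\ne W\subseteq R}\frac{\ell(W)-q^{-1}c(W,R\setminus W)}{|W|}\ .
\end{equation}
Note that $\hat d$ depends only on $f$ and on the edges incident to sampled nodes.

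\begin{theorem}\label{thm:est}
Suppose that all loads are at most $d^*+\sigma$, where $0\le\sigma\le d^*$, and that $qd^*\ge\kappa$. Then with high probability,
\[
|\hat d-d^*|\le8\eta\sigma+\kappa/q\ .
\]
\end{theorem}
\begin{proof}
\emph{The estimate is not too large.} Give the nodes of $V_1\cup V_2$ the supplies $b=\ell-d^*\le\sigma$. Let $W$ consist of $U_1$ in the first copy and $U_2$ in the second. Then $\ell(W)-c(W,\overline W)$ is the number of ordered pairs $(u,v)\in U_1\times U_2$ with $uv\in E$. This is at most
\[
|E(U_1\cup U_2)|+|E(U_1\cap U_2)|\le d^*|W|\ ,
\]
so the network is feasible.

Let $R_i=R\cap V_i$. Apply Lemma~\ref{lem:side} with $A=V_1$ and $B=V_2$. The network on $V_1\cup R_2$ is feasible for the supplies $q(b-\eta\sigma)-\kappa$ on $V_1$ and $b-\eta\sigma$ on $R_2$. These are at most $q\sigma$ and $\sigma$, respectively. Condition on $R_2$ and apply the lemma again, with $A=R_2$ and $B=V_1$. The network on $R$ is then feasible for the supplies $q(b-2\eta\sigma)-\kappa$ on both sides. This says exactly that $\hat d\le d^*+2\eta\sigma+\kappa/q$.

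\emph{The estimate is not too small.} Let $U$ be a densest set and $k=|U|$. Since $G$ is simple, $k\ge2d^*$. Let $W$ be the set of sampled copies of nodes of $U$. As $qk\ge8\Lambda$, inequality \eqref{eq:bern} with $\theta=1/4$ gives $|W|\ge qk$. For $u\in U$, define
\[
x(u)=\sum_{v\notin U:\,uv\in E}f(u,v)\ ,\qquad y(u)=\ell(u)-(1+\eta)x(u)-d^*\ .
\]
By \eqref{eq:bern}, each copy of each $u\in U$ has capacity at most $q(1+\eta)x(u)+\Lambda/\eta$ into $R\setminus W$. Hence
\begin{equation}\label{eq:low}
\hat d\ge d^*+\frac{y(W)}{|W|}-\frac{\Lambda}{\eta q}\ .
\end{equation}
We have $\ell(U)-x(U)=|E(U)|=d^*k$. Thus $x(U)\le\sigma k$ and $y(U)=-\eta x(U)\ge-\eta\sigma k$. Also $0\le x(u)\le\ell(u)\le2d^*$, so $-3d^*\le y(u)\le\sigma$. It follows that $|y|(U)=2y^+(U)-y(U)\le3\sigma k$. Applying \eqref{eq:bern} to the $2k$ copies gives
\[
y(W)\ge-2q\eta\sigma k-6q\eta\sigma k-3d^*\Lambda/\eta\ge-qk\Big(8\eta\sigma+\frac{3\Lambda}{2\eta q}\Big)\ .
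\]
With $|W|\ge qk$ and \eqref{eq:low}, this yields $\hat d\ge d^*-8\eta\sigma-\kappa/q$.
\end{proof}

\section{Collecting the Samples in a Dynamic Stream}\label{sec:stream}

We now turn the estimator into a streaming algorithm.

\begin{theorem}\label{thm:main}
A $(1+\epsilon)$ approximation of the maximum density can be computed with high probability in one pass over a dynamic graph stream, using $O(\min\{\epsilon^{-4/3}n,n^2\}\polylog n)$ space, $\polylog(n)$ worst-case time per update, and $\poly(n)$ post-processing time.
\end{theorem}

If $\epsilon^{-4/3}\ge n$, we store the adjacency matrix. Otherwise, set
\[
\delta=\epsilon^{2/3}\ ,\qquad\eta=\epsilon^{1/3}/16\ ,\qquad N=\lceil189\,\delta^{-2}n\ln n\rceil\ ,\qquad m_0=\lceil2\kappa n/\epsilon\rceil=O(\epsilon^{-4/3}n\log^4n)\ .
\]

\paragraph{Sampling Edges.} We use the sampler of McGregor et al.~\cite[Section 3]{MTVV15}. Let $c_0$ be a sufficiently large constant and $p=c_0\delta^{-2}n\log n/m$. Without knowing $m$ in advance, the sampler uses $O(\delta^{-2}n\polylog n)$ space and $\polylog(n)$ worst-case update time. If $p<1$, it returns a sample of $E$ at rate $p$, up to an inverse-polynomial error in total variation distance.

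When $m>m_0$ we have $p<1$, and the sample has at least $N$ edges with high probability. Putting it in random order gives a prefix of a uniformly random permutation of $E$. From this prefix we generate $N$ independent uniform edges as follows. If $j$ distinct edges have been generated so far, repeat a uniformly random one of them with probability $j/m$, and otherwise take the next edge of the prefix.

\paragraph{Recovering a Sparse Set of Edges.} We also use a standard \emph{recovery sketch}. Hash the node pairs into $34m_0$ buckets with a pairwise independent function. Each bucket keeps the number of edges in it and the sum of their names, so a bucket with count one reveals its edge. If at most $17m_0$ edges are present at the end, each is alone in its bucket with probability at least $1/2$. Hence $O(\log n)$ independent repetitions recover all of them with high probability. An update touches one bucket per repetition.

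\paragraph{The Algorithm.}
\begin{enumerate}
\item {\em Before the stream:} For $j=0,1,\ldots,\lceil2\log_2n\rceil$, sample $R^{(j)}\subseteq V_1\cup V_2$ at rate $2^{-j}$ and store it as a bit array.
\item {\em During the stream:} Maintain $m$ and run the edge sampler. For each $j$, maintain a recovery sketch of the edges that have an endpoint with a copy in $R^{(j)}$.
\item {\em After the stream:} If $m\le m_0$, recover $G$ from sketch $0$ and compute $d^*$ exactly. Otherwise, choose $q=2^{-j}$ with $m_0/m\le q<2m_0/m$, and recover the edges in sketch $j$. Define $f$ by \eqref{eq:f} and return the value \eqref{eq:est} for $R=R^{(j)}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on space and update time follow from the description. Suppose $m>m_0$. By \eqref{eq:bern}, the degrees of the nodes in $R$ sum to at most $8qm+n\Lambda\le17m_0$, so recovery succeeds. By Lemma~\ref{lem:orient}, the loads are at most $d^*+\sigma$ with $\sigma=\delta d^*$. The orientation is independent of $R$, and $qd^*\ge qm/n\ge2\kappa/\epsilon$. Theorem~\ref{thm:est} therefore gives
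\[
|\hat d-d^*|\le8\eta\delta d^*+\kappa/q\le\epsilon d^*/2+\epsilon d^*/2\ .
\]

It remains to compute $\hat d$. Each needed share $f(u,v)$ is found by replaying the $N$ counter updates. We have $\hat d>\lambda$ if and only if the network on $R$ with supplies $q(\ell-\lambda)$ is infeasible, and one maximum flow computation decides this. Since $\hat d$ is a rational number with denominator at most $2nN$, binary search finds it in polynomial time.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

The notation of this section is independent of that in Sections~\ref{sec:sample} and~\ref{sec:stream}.

\begin{theorem}\label{thm:lower}
Consider a randomized one-pass algorithm for insertion-only streams on $n$ nodes that succeeds with probability at least $2/3$. In each of the following cases it uses at least $nh/\polylog(h)$ bits, provided $h$ exceeds an absolute constant.
\begin{enumerate}
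\item[(a)] It returns a $(1+\epsilon)$ approximation of $d^*$ in simple graphs, and $h=\min\{\epsilon^{-4/3},n\}$.
\item[(b)] It returns a $(1+\epsilon)$ approximation of $d^*$ in multigraphs, and $h=\min\{\epsilon^{-2},n\}$.
\item[(c)] It returns a set of density at least $(1-\epsilon)d^*$ in simple graphs, and $h=\min\{\epsilon^{-2},n\}$.
\end{enumerate}
\end{theorem}

For bounded $h$, the corresponding bound $\Omega(n)$ is that of \cite{BKV12}. For an odd integer $s$, put
\[
t=2\lceil2\log_2s\rceil\ ,\qquad K=s^2\ ,\qquad L=\lfloor K/100\rfloor\ ,\qquad k=s^2t^7\ .
\]
Choose the largest odd $s$ with $s^2t^{32}\le h$. Then $s^2\ge h/\polylog(h)$ and $n\ge20k$. Also $\epsilon\le s^{-3/2}t^{-10}$ in case (a), and $\epsilon\le s^{-1}t^{-16}$ in cases (b) and (c). Asymptotic notation below refers to $s\to\infty$.

\subsection{A Communication Problem}

Alice has $M$ independent uniform strings $w^1,\ldots,w^M\in\{\pm1\}^K$. Bob has a uniform index $i\in[M]$, independent uniform tuples $e_1,\ldots,e_L\in[K]^t$, and the labels
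\[
x_l=\beta\prod_{p=1}^tw^i(e_{l,p})\qquad(l\in[L])\ ,
\]
where $\beta$ is a uniform sign that neither player sees. Alice sends one message, and Bob must output $\beta$. They may share random bits. This is an indexed form of Boolean hidden hypermatching \cite{VY11}. Since $t$ grows with $K$, we include a proof of its hardness.

\begin{lemma}\label{lem:comm}
Any protocol that succeeds with probability at least $2/3$ sends at least $MK/4000$ bits.
\end{lemma}
\begin{proof}
Suppose the message $\Pi$ is shorter, and fix the random bits. Given $i$ and $\Pi$, let $\rho(w)=2^K\,\mathbb P[w^i=w\mid\Pi]$. Since the strings are independent,
\[
\E\log_2\rho(w^i)=\frac1M\sum_{j=1}^MI(w^j;\Pi)\le K/4000\ .
\]
The negative part of $\log_2\rho(w^i)$ has expectation at most $1$, because $\rho\log_2(1/\rho)\le1$. By Markov's inequality, $\rho(w^i)>2^{K/100}$ with probability at most $1/20$.

Fix $i$ and $\Pi$, and let $P$ be the conditional distribution of $w^i$ with the strings satisfying $\rho>2^{K/100}$ removed. We do not renormalize, and we write $|P|$ for its total mass. Let $P_e$ be the image of $P$ under the map taking $w$ to its $L$ parities $\prod_pw(e_{l,p})$. Bob's conditional success probability is at most
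\[
1-|P|+\frac12\,\E_e\sum_x\max\{P_e(x),P_e(-x)\}=1-\frac{|P|}2+\frac14\,\E_e\sum_x|P_e(x)-P_e(-x)|\ .
\]
For $S\subseteq[L]$, let $\widehat P_e(S)=\sum_xP_e(x)\prod_{l\in S}x_l$. By Cauchy--Schwarz and Parseval's identity, the last sum over $x$ is at most $2\big(\sum_{S\ne\emptyset}\widehat P_e(S)^2\big)^{1/2}$. The entries of the tuples are independent, so
\[
\E_e\sum_{S\ne\emptyset}\widehat P_e(S)^2=\sum_{w,w'}P(w)P(w')\Big[\big(1+(\langle w,w'\rangle/K)^t\big)^L-1\Big]\ .
\]
Pairs with $|\langle w,w'\rangle|\le K/2$ contribute at most $e^{L2^{-t}}-1=o(1)$, as $2^t\ge K^2$. By Hoeffding's inequality, the other pairs have mass at most $2^{K/100}\cdot2e^{-K/8}$. Their bracket is at most $2^L$, so they also contribute $o(1)$. Since $\E|P|\ge19/20$, Bob succeeds with probability at most $1/2+1/40+o(1)$, a contradiction.
\end{proof}

\subsection{Storing Strings in a Graph}

\paragraph{The Majority Code.} For $j\in\{s,s^2\}$, the players share independent uniform vectors $u_1,\ldots,u_j\in\{\pm1\}^{jt^6}$. The vectors for the two values of $j$ are independent. For $w\in\{\pm1\}^j$, let $\Enc_j(w)$ be the coordinatewise majority of $w_1u_1,\ldots,w_ju_j$. For $a\in[j]$ and a sign $\tau$, the \emph{test set} $T_j(a,\tau)$ consists of the coordinates where $u_a$ equals $\tau$.

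The number of $+1$ entries of $\Enc_j(w)$ in $T_j(a,\tau)$ has distribution $\bin(jt^6,(1+\tau w_ac_j)/4)$. Here $c_j\in[1/(2\sqrt j),1/\sqrt j]$ is the probability that $j-1$ fair signs sum to zero. Put $\mu_j=c_jjt^6/4=\Theta(\sqrt j\,t^6)$. By Hoeffding's inequality, except with probability $2e^{-2t}\le2s^{-11}$, this number is
\begin{equation}\label{eq:code}
jt^6/4+\tau w_a\mu_j\pm8\mu_jt^{-5/2}\ .
\end{equation}
Each reduction uses \eqref{eq:code} only $O(k)$ times, so all uses are valid with probability $1-o(1)$. Write $\mu=\mu_{s^2}=\Theta(st^6)$.

\paragraph{Alice's Edges.} Let $B=\lfloor n/(2k)\rfloor$ and $M=Bs^2$. Suppose Alice has $M$ strings $y^1,\ldots,y^M\in\{\pm1\}^k$, arranged in $B$ blocks of $s^2$ strings. Each block has its own set of $k$ nodes, and there is one common set $X$ of $s^2t^6$ nodes. For the $v$th node of a block, Alice applies $\Enc_{s^2}$ to the $v$th bits of the strings in that block. She joins the node to the positions in $X$ where the codeword is $+1$.

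\paragraph{Bob's Edges.} Suppose Bob is interested in $y=y^i$, the $a$th string of its block. Let $Y$ be the node set of that block, and let $Y^+=\{v\in Y:y_v=+1\}$. Put $T=T_{s^2}(a,+1)\subseteq X$ and $\lambda=4k$. Bob adds a set $Q_0$ of $2\lambda+1-|T|\ge7k$ new nodes and inserts a clique on $Q=T\cup Q_0$. This clique has density $\lambda$. He also joins each node of $Y$ to $\lambda-\lfloor|X|/4\rfloor$ nodes of $Q_0$.

By \eqref{eq:code}, each $v\in Y$ now has $\lambda+\alpha_v$ neighbors in $Q$, where $\alpha_v=(1\pm o(1))\mu y_v$. The set $Q\cup Y^+$ has size $N_0\in[8k,10k]$ and density $\lambda+\gamma$, where
\[
\gamma=\alpha(Y^+)/N_0\in[0,\mu/7]\ .
\]
Finally, Bob may add a set $Z$ of at most $L$ new nodes, joined only to $Q_0\cup Y$. The construction uses at most $Bk+10k\le n$ nodes, and any other nodes stay isolated.

\begin{lemma}\label{lem:gadget}
Suppose that each node of $Y$ has $o(\mu)$ edges to $Z$, and that only edges between $Y$ and $Z$ may be parallel. Suppose also that each $z\in Z$ has $\lambda+\gamma+\zeta_z$ edges to $Q\cup Y^+$, where $|\zeta_z|\le\mu/2$. Then
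\[
(1-t^{-7})\sum_{z\in Z}\zeta_z^+\le N_0(d^*-\lambda-\gamma)\le\sum_{z\in Z}\zeta_z^+\ .
\]
\end{lemma}
\begin{proof}
Let $U$ be a densest set. Each node in $U$ has at least $d^*\ge\lambda$ edges to $U$, and each node outside $U$ has at most $d^*$. Nodes of other blocks have degree at most $|X|<\lambda$, so they are not in $U$. Nodes of $X\setminus T$ then have at most $k$ edges to $U$, so they are not in $U$ either. Thus $U\subseteq Q\cup Y\cup Z$.

From $d^*|U|\le|U|^2/2+o(\mu)|U|$ we get $|U\cap Q|\ge2d^*-o(\mu)-k-L>d^*$. Since $Q$ is a clique, this forces $Q\subseteq U$. A node of $Y\setminus Y^+$ has at most $\lambda-\mu+o(\mu)$ edges to $U$, so it is not in $U$. Consequently,
\[
|E(U)|-\lambda|U|\le\alpha(Y^+)+L\mu\le2k\mu\ ,
\]
and so $d^*\le\lambda+\mu/4$. Each node of $Y^+$ has more than this many neighbors in $Q$, whence $Y^+\subseteq U$. Therefore
\[
d^*=\lambda+\gamma+\max_{Z'\subseteq Z}\frac{\zeta(Z')}{N_0+|Z'|}\ ,
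\]
and the lemma follows from $|Z|/N_0\le t^{-7}$.
\end{proof}

\subsection{The Reductions}

Let $S$ be the space used by the streaming algorithm. In each case we show that $S=\Omega(Ms^2/\log t)$. This proves Theorem~\ref{thm:lower}, because $M=\Omega(n/t^7)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We solve the problem of Lemma~\ref{lem:comm}. Alice cuts each $w^j$ into $s$ pieces of length $s$ and encodes every piece with $\Enc_s$. She lets $y^j$ consist of $t$ copies of the result, so $y^j$ has length $k$. She runs $O(\log t)$ independent copies of the algorithm on her edges and sends their memory states. For each of the $M$ possible indices, she also sends the integers $|Y^+|$ and $\alpha(Y^+)$. Bob thus knows $N_0$ and $\gamma$, and the message has $O(S\log t+Mt)$ bits.

Bob sets $\tau_{l,1}=x_l$ and $\tau_{l,p}=1$ for $p>1$. Let $r_l$ be the number of $p\in[t]$ with $\tau_{l,p}w^i(e_{l,p})=+1$. These $t$ signs have product $\beta$, and $t$ is even. So all the $r_l$ are even if $\beta=+1$, and all are odd if $\beta=-1$.

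Bob creates a node $z_l$ for each $l\in[L]$. For each $p\in[t]$, suppose that $e_{l,p}$ is position $a'$ of some piece. He joins $z_l$ to the test set $T_s(a',\tau_{l,p})$ in the $p$th copy of the codeword of that piece, viewed as a subset of $Y$. Different values of $p$ use different copies, so the graph is simple. For a given piece and a given $p$, the number of tuples whose $p$th entry lies in the piece has distribution $\bin(L,1/s)$. With probability $1-o(1)$, all these numbers are at most $s$. Then each node of $Y$ has at most $s=o(\mu)$ edges to $Z$.

Let $\nu=\mu_s=\Theta(\sqrt s\,t^6)$. By \eqref{eq:code}, the number of neighbors of $z_l$ in $Y^+$ is
\[
st^7/4+\nu(2r_l-t)\pm8\nu t^{-3/2}\ .
\]
For a threshold $\theta\in\{0,\ldots,t-1\}$, Bob joins each $z_l$ to $\lfloor\lambda+\gamma-st^7/4+\nu(t-2\theta)\rfloor$ nodes of $Q_0$. This number is $(1\pm o(1))\lambda$, so there are enough such nodes. Lemma~\ref{lem:gadget} then applies with
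\begin{equation}\label{eq:zeta}
\zeta_{z_l}=2\nu\big(r_l-\theta\pm O(t^{-3/2})\big)\ .
\end{equation}
Define $F_\theta=\frac1L\sum_l(r_l-\theta)^+$. Since $d^*=O(k)$, any $(1+\epsilon)$ approximation $\hat d$ satisfies
\begin{equation}\label{eq:read}
\frac{N_0(\hat d-\lambda-\gamma)}{2\nu L}=F_\theta\pm O\Big(t^{-3/2}+\frac{\epsilon k^2}{\nu L}\Big)\ .
\end{equation}
Here $\epsilon k^2/(\nu L)=O(\epsilon s^{3/2}t^8)=O(t^{-2})$.

For each $\theta$, Bob resumes all copies of the algorithm from the states he received, inserts his edges, and takes the median output. With probability at least $0.9$, all $t$ medians are $(1+\epsilon)$ approximations. Every integer $r$ with $0\le r\le t$ satisfies
\[
r\bmod2=r+2\sum_{\theta=1}^{t-1}(-1)^\theta(r-\theta)^+\ .
\]
So Bob can compute the fraction of odd $r_l$, namely $F_0+2\sum_{\theta\ge1}(-1)^\theta F_\theta$, with error $O(t^{-1/2})$. This determines $\beta$. Lemma~\ref{lem:comm} gives $S\log t+Mt=\Omega(Ms^2)$, and $t=o(s^2)$.
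\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We follow the proof of (a), with parallel edges in place of the code $\Enc_s$. Let $y^j$ consist of $t^7/2$ copies of $(w^j,-w^j)$. For each $l$ and $p$, Bob adds $s$ parallel edges from $z_l$ to the node of the first copy that holds $\tau_{l,p}w^i(e_{l,p})$. The number of tuple entries equal to a given element of $[K]$ has distribution $\bin(Lt,1/K)$. It exceeds $t$ with probability at most $2^{-t}\le K^{-2}$. So with probability $1-o(1)$, each node of $Y$ has at most $st=o(\mu)$ edges to $Z$.

The node $z_l$ has exactly $sr_l$ edges to $Y^+$, and Bob joins it to $\lfloor\lambda+\gamma-s\theta\rfloor$ nodes of $Q_0$. Then \eqref{eq:zeta} and \eqref{eq:read} hold with $\nu=s/2$. Now $\epsilon k^2/(\nu L)=O(\epsilon st^{14})=O(t^{-2})$, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
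Let the strings $y^j$ be independent and uniform, let $i$ be uniform, and take $Z=\emptyset$. Alice sends one memory state. By Lemma~\ref{lem:gadget}, $d^*=\lambda+\gamma$. Suppose the algorithm returns a set $U$ of density at least $(1-\epsilon)d^*>k$.

Remove from $U$ the isolated nodes and the nodes of other blocks, and then the nodes of $X\setminus T$. Each has at most $k$ neighbors in the set when it is removed, so the density does not decrease. The resulting set $U'\subseteq Q\cup Y$ has $U'\cap Y=U\cap Y$. Writing $\Phi(W)=|E(W)|-d^*|W|$, we have $\Phi(U')\ge-\epsilon d^*|U'|=-O(\epsilon k^2)$.

Since $|U'\cap Q|\ge2(1-\epsilon)d^*-k>d^*$, adding the remaining nodes of $Q$ does not decrease $\Phi$. Let $\Delta$ be the symmetric difference of $U\cap Y$ and $Y^+$. As $\Phi(Q\cup Y^+)=0$,
\[
\Phi(U')\le\Phi(Q\cup U')=-\sum_{v\in\Delta}|\alpha_v-\gamma|\le-\mu|\Delta|/2\ .
\]
Hence $|\Delta|/k=O(\epsilon k/\mu)=O(\epsilon st)=o(1)$. Bob can therefore predict a uniformly random one of Alice's $Mk$ bits with probability $2/3-o(1)$. By Fano's inequality, $S=\Omega(Mk)=\Omega(Ms^2)$.
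\end{proof}

\section{Conclusion}

Up to poly-logarithmic factors, estimating the maximum density of a simple graph in one pass takes $\min\{\epsilon^{-4/3}n,n^2\}$ space, with or without deletions. Finding a subgraph that nearly attains this density takes $\min\{\epsilon^{-2}n,n^2\}$ space. We have not tried to optimize the logarithmic factors, and their exact order remains open. Our algorithm also needs polynomial time to answer a query. Fully dynamic algorithms maintain a $(1+\epsilon)$ approximation in $\poly(\log n,1/\epsilon)$ time per update by storing the whole graph \cite{SW20}. It would be interesting to obtain such a running estimate within the space bound of Theorem~\ref{thm:main}.

\end{document}
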